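# Cosmic Census: A provably complete search for supermassive black hole binaries in the LISA data stream

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a deterministic algorithm that searches LISA data for an unknown number $K$ of overlapping, non-spinning supermassive black hole binaries (SMBHBs). It evolves a population of cells in the single-source parameter space and removes a cell only when a linear program rules it out. With probability $1-\alpha$ no source is lost, whatever the signal strength. For data of duration $T$ with separated mergers, we prove that an amplitude $\rho\ge C\sqrt{\ln(T/\alpha)}$ suffices to recover exactly the $K$ sources, with errors $O(\sqrt{\ln(T/\alpha)}/\rho)$ and sky positions fixed up to the antipode. The search evaluates $O(T+K\ln\rho)$ waveforms. The constants are independent of $K$ and $T$, and the threshold and accuracy have the optimal order in $T$. At larger amplitude we show that the joint likelihood has at most $2^K$ competitive modes, all of which are found. The results are analytic, and the constants are not evaluated.

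## 1 Introduction

Merging supermassive black holes will be the loudest sources seen by the Laser Interferometer Space Antenna (LISA) [1]. Their inspirals overlap in time, their number is unknown, and each has more than one plausible sky position. A search therefore has to explore a multi-modal likelihood of unknown dimension.

Gair and Porter [2] approached this problem with a hybrid evolutionary algorithm. In a simulated data set with two binaries it recovered the true and antipodal sky solutions of both, with errors below five Fisher standard deviations. It also found secondary solutions about $90^\circ$ away. The run used the knowledge that one source coalesced during the observation and the other did not.

Much has been achieved since. Marsat, Baker and Dal Canton [3] explained a pattern of eight approximate sky degeneracies, which samplers now exploit [4]. Global fits extract many SMBHBs together with the Galactic binaries [5–8], and neural methods have accelerated both inference [9] and discovery. Houba and Renzini [10] recover all 15 mergers of the Sangria data set within a 22-minute analysis. These methods are validated on simulations. To our knowledge, none comes with a proof that every source and every mode is found, or with a bound on the work required.

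Recovery guarantees do exist in sparse signal processing [11, 12]. The closest, by Bernstein et al. [12], assumes quantitative bounds on the correlations between templates and a separation that is large relative to those bounds. We know of no verification of these hypotheses for SMBHBs, whose antipodal templates are almost identical and whose frequency tracks can cross.

In this paper we keep the waveform model of [2] and prove four statements, with no assumption that overlaps are small.

1. At any signal strength, our algorithm retains every catalogue of sources that fits the data.
2. Above an amplitude threshold of order $\sqrt{\ln T}$, it finds the number of sources and locates each of them. The number of waveforms is linear in $T$ and $K$.
3. No method can improve the order of this threshold or of the resulting accuracy.
4. Above a higher threshold, polynomial in $T$, it isolates every competitive mode of the joint likelihood. The errors at the true mode approach the Cramér–Rao limit.

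Sections 2 and 3 define the waveform and the data. Section 4 recalls the limitations of stochastic searches, and Section 5 proves the three lemmas that let us avoid them. The algorithm is described in Section 6 and analysed in Section 7. Section 8 discusses what remains open.

## 2 The gravitational waveform model

We use geometric units. Let $m$ be the redshifted total mass, $\eta$ the reduced mass ratio, $\tau$ the time before coalescence, and $\Theta=\eta\tau/5m$. At second post-Newtonian order [13],

$$
8m\omega=\Theta^{-3/8}\Big[1+a_2\Theta^{-1/4}-\tfrac{3\pi}{10}\Theta^{-3/8}+a_4\Theta^{-1/2}\Big], \tag{1}
$$

$$
\Phi=-\frac2\eta\Big[\Theta^{5/8}+\tfrac53a_2\Theta^{3/8}-\tfrac{3\pi}{4}\Theta^{1/4}+5a_4\Theta^{1/8}\Big], \tag{2}
$$

where

$$
a_2=\tfrac{743}{2688}+\tfrac{11}{32}\eta,\qquad a_4=\tfrac{1855099}{14450688}+\tfrac{56975}{258048}\eta+\tfrac{371}{2048}\eta^2 .
$$

The amplitude is $A=(m\omega)^{2/3}$. For $\eta\le1/4$ and complex $|\Theta|\ge4$, the bracket in (1) differs from 1 by less than $0.92$, so it does not vanish on any branch.

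We allow any smooth ending of the signal, such as a taper or a merger and truncated ringdown. Thus $G(\tau;m,\eta)$ is a smooth function that equals $Ae^{i\Phi}$ for $\tau\ge\tau_1$ and vanishes for $\tau\le-\tau_1$. The constant $\tau_1$ is at least $20m/\eta$ throughout the prior.

In the low frequency approximation [14], the two LISA channels record a multiple of

$$
g_x(t)=\mathrm{Re}\big[(D(t){:}H)\,G(\tau_x(t))\big],\qquad \tau_x(t)=t_c-t+v\cdot\hat e(t). \tag{3}
$$

Here $\hat e(t)$ is the unit vector from the Sun to LISA, rotating at $\Omega=2\pi/\mathrm{yr}$. The Doppler vector $v$ is the projection of $R\hat n$ on the ecliptic, where $\hat n$ is the source direction and $R=1$ AU. The pair $D=(D_I,D_{II})$ spans the real symmetric traceless tensors in the detector plane. Its entries are trigonometric polynomials of degree at most four in $\Omega t$.

The complex tensor $H$ is

$$
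H=a_+\,\nu\otimes\nu+a_-\,\bar\nu\otimes\bar\nu ,
$$

where $\nu$ is a unit circular polarization vector transverse to $\hat n$. The complex amplitudes $a_\pm$ encode distance, inclination, polarization and phase, as in the F-statistic [15].

We label a source by $x=(t_c,m,\eta,H,v)\in\mathbb R^{15}$ and use the maximum norm for $|x-x'|$. Physical sources form a nine-dimensional subset, on which the antipodal map is simply $v\to-v$.

The tensor $H$ fixes the sky position up to this map. Let $H'$ be transverse to a direction $\hat n'$ at angle $\gamma$ from $\hat n$. Then $H'\hat n'=0$, while $|H\hat n'|^2=\frac12|H|^2\sin^2\gamma$, where $|H|$ is the Frobenius norm. Hence

$$
\sin\gamma\le\sqrt2\,|H-H'|/|H| . \tag{4}
$$

**Sources considered.** We choose a unit of time that is at least $\tau_1+2R$ and at most a week. A source is then given by the inspiral formula for $t\le t_c-1$ and is silent for $t\ge t_c+1$. The data cover $[0,T]$ with $T\ge12$. The prior $X$ consists of the physical sources with

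$$
10\le t_c\le T+L_0,\quad 0<m_-\le m\le m_+,\quad 0<\eta_-\le\eta\le\tfrac14,\quad 1\le|H|\le B .
$$

We write $\bar X$ for the convex set with the same times and masses, any symmetric traceless $H$ with $|H|\le B$, and any $v$ with $|v|\le R$.

A *catalogue* $\Lambda=\{x_1,\dots,x_K\}\subset X$ is a set of $K\ge0$ sources whose coalescence times differ by at least 10 units. All $K$ inspirals may overlap, and several may coalesce after the observation ends.

For the priors of [2], $20m/\eta<0.5$ days, so the unit can be one day. The two test sources there coalesce 44 days apart. For $m\le10^6M_\odot$ and $\eta\ge0.1$, the required separation can be under six hours.

## 3 LISA data analysis

The data are

$$
s=\rho\,g_{\Lambda_0}+n,\qquad g_\Lambda=\sum_{x\in\Lambda}g_x ,
$$

where $\Lambda_0$ is the true catalogue. The number $\rho$ is the smallest amplitude allowed by the prior, in a fixed unit of strain, and every signal-to-noise ratio (SNR) is proportional to it. The noise is Gaussian and independent between channels. Its spectrum satisfies $c\le S_n(f)\le C(f^{-6}+f^2)$, as the spectrum used in [2] does.

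Throughout, $c$ and $C$ denote positive constants that may depend on $G$, the mass ranges, $B$, $L_0$, the time unit and the detector. They never depend on $T$, $K$, $\rho$ or $\alpha$.

With the usual noise-weighted scalar product and its norm,

$$
\ln\mathcal L(\Lambda)=\rho\langle s|g_\Lambda\rangle-\tfrac12\rho^2\|g_\Lambda\|^2 .
$$

The variable $\langle n|f\rangle$ is a centred Gaussian of variance $\|f\|^2$, and $\|f\|\le C\|f\|_{L^2(0,T)}$.

Our search works on high-pass filtered samples. Define

$$
\mathcal D=\prod_{k=-7}^{7}\Big(\frac{d}{dt}-ik\Omega\Big)^4 ,
$$

which is a real symmetric operator. Let $\psi\ge0$ be smooth, supported in $[0,1]$ and of unit integral. For a step $\lambda\le1$, put $\psi_j(t)=\lambda^{-1}\psi(t/\lambda-j)$ and

$$
Y_j(f)=\int f\,\mathcal D\psi_j\,dt=\int(\mathcal Df)\,\psi_j\,dt .
$$

We use every $\psi_j$ supported in $[0,T]$, in both channels. This gives at most $2T/\lambda$ numbers.

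Each $Y_j(n)$ has the same variance $\sigma^2$. It is finite because the Fourier transform of $\mathcal D\psi_j$ decays rapidly and has a fourth-order zero at $f=0$. By the Cauchy–Schwarz inequality,

$$
|Y_j(f)|\le\sigma\|f\| . \tag{5}
$$

We say that $\Lambda$ *fits* the data with tolerance $z$ if $|Y_j(s-\rho g_\Lambda)|\le z$ for all $j$. The Gaussian tail bound and a union bound show that $\Lambda_0$ fits with probability at least $1-\alpha$ when

$$
z=\sigma\sqrt{2\ln\frac{4T}{\lambda\alpha}} . \tag{6}
$$

## 4 Stochastic searches

Annealed Metropolis–Hastings chains [16] and evolutionary algorithms [2] move points towards higher likelihood. They discard a point because a better one has been found, which says nothing about regions that were never visited. Likelihood optimizers for SMBHBs are still restarted several times for this reason [17].

A grid over all sources would be exhaustive, but its size is exponential in $K$. Fitting one source at a time avoids this cost, at the price of biases from the other sources. Those biases can be estimated and corrected near the true solution [18]. A global guarantee needs more: we must show that no combination of errors in the other sources can hide an error in the one being tested.

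## 5 Going beyond stochastic searches

The inspiral formula, continued to complex time, has a singularity at coalescence. Sources that coalesce at other times are regular there and cannot imitate it. We now make this quantitative.

### 5.1 The signature of a single source

In this subsection $g_x$ denotes the inspiral formula and $t_c$ is unrestricted.

**Lemma 1.** *Let $x,x'\in X$. Let $F$ be one of*

*(a) $g_x$;*

*(b) $g_x-g_{x'}$ with $x\ne x'$;*

*(c) a directional derivative $\xi\cdot\nabla_xg_x$ with $0\ne\xi\in\mathbb R^{15}$.*

*Then $F$ continues analytically from early times along every path in the strip $|\mathrm{Im}\,t|<2$ that avoids a certain finite set. There is a real $t_*$, with $|t_*-t_c|\le R$, across which none of these continuations extends holomorphically.*

*Proof.* Put $P(t)=D(t){:}H$ and $b(t)=t_c+v\cdot\hat e(t)$.

*Step 1: $P$ determines $H$.* By linearity, and since $D$ is real, it suffices to show that $P\not\equiv0$ for a real traceless $H\neq0$. If $P(t)=0$, then $H$ restricted to the detector plane is a multiple $\mu$ of the identity. The non-zero quadratic form $H-\mu\mathbb 1$ then has that plane's equation as a linear factor. So $\mu$ is one of at most three eigenvalues, and each allows at most two planes. LISA's plane takes infinitely many orientations, so $P\not\equiv0$.

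*Step 2: $F\not\equiv0$ in cases (b) and (c).* Fix a channel and a time of year, and let $\vartheta=-t\to\infty$ in steps of one year. Along this sequence $P$ and $b$ are constant, $A\sim A_0\vartheta^{-1/4}$, and $\Phi(\vartheta+b)=\Phi(\vartheta)+o(1)$.

Let $\Psi$ be a non-zero real combination of powers $\vartheta^p$ with $0<p<1$. The mean of $e^{i\Psi}$ over $N$ terms of the sequence tends to zero. Indeed, if $p$ is the leading power, the sum differs from the corresponding integral by $O(N^p)$, and integration by parts bounds the integral by $O(N^{1-p})$.

The coefficients of $\tau^{5/8}$ and $\tau^{1/4}$ in (2) are proportional to $\eta^{-3/8}m^{-5/8}$ and $\eta^{-3/4}m^{-1/4}$. They determine $(m,\eta)$, with non-zero Jacobian. If the masses differ in case (b), the averaging therefore applies to $2\Phi$, $2\Phi'$ and $\Phi\pm\Phi'$. The mean square of $\vartheta^{1/4}F$ tends to $(A_0^2|P|^2+A_0'^2|P'|^2)/2$, which is positive for some channel and time of year.

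In the other cases write $F=A\,\mathrm{Re}[e^{i\Phi}Z]$, with $A$ and $\Phi$ evaluated at $\vartheta+b$. If $Z\sim Z_0\vartheta^p$ with $Z_0\neq0$, the same averaging gives $\vartheta^{1/4-p}F$ a positive mean square. This happens in case (c) whenever $\xi$ changes the masses. Then $Z=iP\,\delta\Phi+O(1)$, where the mass variation $\delta\Phi$ is a non-zero sum of positive powers.

If the masses do not change, let $\dot\Phi=d\Phi/d\tau$, which is of exact order $\vartheta^{-3/8}$. In cases (b) and (c) respectively,

$$
Z=(P-P')+iP'(b-b')\dot\Phi+o(\vartheta^{-3/8}),\qquad Z=\delta P+iP\,\delta b\,\dot\Phi+o(\vartheta^{-3/8}).
$$

For $F$ to vanish, both displayed coefficients must vanish in each channel at every time of year. By Step 1 the first condition gives $H=H'$, or $\delta H=0$. A non-zero trigonometric polynomial has isolated zeros, so the second gives $b\equiv b'$, or $\delta b\equiv0$. Thus $x=x'$ or $\xi=0$, contrary to assumption.

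*Step 3: the singularity.* In the strip, $|v\cdot\hat e|<2R$ and $|d\tau_x/dt+1|<1$. So $\tau_x$ is injective there and has a single simple zero $t_*$, which is real and within $R$ of $t_c$. Write

$$
g_x=P_1A\cos\Phi-P_2A\sin\Phi,\qquad P_1=D{:}\mathrm{Re}H,\quad P_2=D{:}\mathrm{Im}H .
$$

The only possible singularities are $t_*$ and the finitely many points where a branch of $\omega$ vanishes. Near any $t'\ne t_*$, every branch of $g_x$ is a power series in $(t-t')^{1/3}$.

Near $t_*$, the amplitude $A$ is $\tau^{-7/12}$ times a power series in $\tau^{1/8}$ with non-zero constant term. The phase $\Phi$ begins with a non-zero multiple of $\tau^{1/8}$. Hence every branch of $g_x$, and of its parameter derivatives, is a convergent series in the powers

$$
(t-t_*)^{-7/12+k/8}=(t-t_*)^{(3k-14)/24},\qquad k\in\mathbb Z .
$$

None of these exponents is an integer, because 3 does not divide 14.

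Take a channel with $P\not\equiv0$. The two terms of $g_x$, when present, have leading exponents $-7/12$ and $-11/24$ modulo 1. They cannot cancel, and neither is a multiple of $1/3$. This proves case (a), and case (b) when $x$ and $x'$ have different $t_*$.

In the remaining cases $F$ contains only non-integer powers of $t-t_*$. It could be holomorphic there only by vanishing identically, which Step 2 excludes. ∎

### 5.2 Suppressing distant sources

An inspiral decays into the past only as $\tau^{-1/4}$, and its mass derivatives grow. The filter $\mathcal D$ makes both summable over sources. Put $u_x=\mathcal Dg_x$, and let $U_x$ be the strip $|\mathrm{Im}\,t|<2$ with the notch $\{|\mathrm{Re}\,t-t_c|\le1,\ \mathrm{Im}\,t\le1\}$ removed.

**Lemma 2.** *For $x\in\bar X$ and real $t$,*

$$
|u_x(t)|+|\nabla_xu_x(t)|\le C\,(1+|\mathrm{Re}\,t-t_c|)^{-9/8}. \tag{7}
$$

*The inspiral part of $u_x$ continues holomorphically to $U_x$. For each fixed $L$ it obeys (7) there when $\mathrm{Re}\,t\le t_c+L$, with a constant depending on $L$.*

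*Proof.* The domain $U_x$ is simply connected, and on it $|\tau_x|>1-2R\ge\tau_1$. Hence $|\Theta|\ge4$ and the continuation exists. For bounded $|\mathrm{Re}\,t-t_c|$ all the functions involved are uniformly bounded. For real $t\ge t_c+1$ the signal vanishes.

It remains to treat $\vartheta=t_c-t$ with large positive real part. There $\mathrm{Im}\,\Phi$ is bounded. The derivative $G^{(l)}=\partial_\tau^lG$ and its first mass derivatives are therefore $O(|\vartheta|^{3/8-3l/8})$, and the same holds for $Ae^{-i\Phi}$. Taylor's formula gives

$$
G(\vartheta+v\cdot\hat e)=\sum_{l=0}^3\frac{(v\cdot\hat e)^l}{l!}G^{(l)}(\vartheta)+\frac{(v\cdot\hat e)^4}{6}\int_0^1(1-y)^3G^{(4)}(\vartheta+y\,v\cdot\hat e)\,dy .
$$

After multiplication by $D{:}H$, the finite sum is a combination of terms $e^{ik\Omega t}G^{(l)}(t_c-t)$ with $|k|\le7$. The factor $(d/dt-ik\Omega)^4$ of $\mathcal D$ puts four more derivatives on $G$ in such a term. The remainder has four already.

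Every term of $u_x$ and $\nabla_xu_x$ thus contains $G^{(l)}$ or a first mass derivative of it, with $l\ge4$ and a bounded coefficient. Each is $O(|\vartheta|^{-9/8})$. ∎

### 5.3 Isolating one source

A *window* is a pair of times with $5\le t_0-t_1\le L_0+12$ and $I=(t_1,t_1+1)\subset(0,T)$. We will use the data in $I$ to test a source that coalesces near $t_0$. Define the connected open set

$$
V=\{|\mathrm{Im}\,t|<2,\ t_1<\mathrm{Re}\,t<t_0+4\}\cap\big(\{\mathrm{Re}\,t<t_1+1\}\cup\{\mathrm{Im}\,t>1\}\cup\{\mathrm{Re}\,t>t_0-4\}\big).
$$

It joins $I$ to a neighbourhood of $t_0$ by passing above any mergers in between.

Call a source *remote* if $t_c\notin(t_1-1,t_1+2)$ and $|t_c-t_0|\ge5$. For a remote source, $u_x|_I$ extends holomorphically to $V$ and obeys (7). Indeed, if $t_c\le t_1-1$ it is zero, and otherwise $V\subset U_x$.

Consider remote sources with real weights $p_x$, where $\sum|p_x|\le2$ in every unit interval of coalescence time. Since (7) is summable, there is a constant $C_1$ such that on $V$

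$$
\Big|\sum p_xu_x\Big|\le C_1,\qquad\Big|\sum p_x(u_x-u_{x'})\Big|\le C_1r . \tag{8}
$$

In the second bound each $x$ is paired with a remote $x'$ at distance at most $r\le1$. The segment between them lies in $\bar X$ and is remote, so the mean value theorem applies.

**Lemma 3.** *For every $M$ there are $c_0,\lambda_0>0$ with the following property. Take any window, and any $x\neq x'$ in $X$ with coalescence times within 3 of $t_0$. Let $(f,d)$ be either $(\pm u_x,\,1)$ or $(u_x-u_{x'},\,|x-x'|)$. If $\lambda\le\lambda_0$ and $q$ is holomorphic on $V$ with $|q|\le Md$, then*

$$
\Big|\int(f+q)\,\psi_j\,dt\Big|\ge c_0d
$$

*in some channel, for some $\psi_j$ supported in $I$.*

We use the standard compactness argument from uniqueness to Lipschitz stability (see [19]), with the added feature of the unknown function $q$.

*Proof.* Otherwise there is a sequence of counterexamples with $c_0\to0$ and $\lambda\to0$. The response is periodic, so after translating by whole years we may assume that the windows and sources converge.

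Along a subsequence, $f/d$ converges locally uniformly on the limiting interval $I$ to $\mathcal DF$, where $F$ is a non-zero multiple of a function in Lemma 1. Case (c) arises when $d\to0$. By Montel's theorem, a further subsequence of $q/d$ converges locally uniformly to a holomorphic $q_\infty$ on the limiting domain $V$.

The averages against $\psi_j$ converge to point values, so $\mathcal DF=-q_\infty$ on $I$. Continue this identity through $V$, avoiding the finite singular set, into a small disc about $t_*\in V$. There $F$ solves a constant-coefficient linear differential equation with a holomorphic right-hand side. Every such solution is holomorphic in the whole disc, which contradicts Lemma 1. ∎

## 6 The Culling Algorithm

We retain from [2] the picture of organisms that are grouped into families by coalescence time. Our organisms are sets, and they are removed only by proof. Subdividing and excluding sets is the method of set inversion [20]. Testing one variable in a linear relaxation is known as probing [21], and is related to safe screening [22]. What is new here is the proof that these operations suffice for the SMBHB problem.

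### 6.1 The initial population

Fix $\varepsilon\le1/2$, and put $r_i=2^{-i}/4$ and $\ell_i=\varepsilon r_i$. An organism $Q$ of generation $i$ is a non-empty intersection of $X$ with a half-open grid cube of side $\ell_i$. It has a representative $x_Q\in Q$ with coalescence time $t_Q$. Generation 0 partitions $X$.

By Lemma 2, for $x\in Q$,

$$
|Y_j(g_x-g_{x_Q})|\le E_j(Q):=C_2\,\ell_i\,(1+|j\lambda-t_Q|)^{-9/8}, \tag{9}
$$

where $C_2$ does not depend on $\lambda$.

### 6.2 The fitness criterion

Give each living organism a weight $p_Q\ge0$, subject to

$$
\Big|Y_j(s)-\rho\sum_Qp_QY_j(g_{x_Q})\Big|\le z+\rho\sum_Qp_QE_j(Q)\quad\text{for all }j, \tag{10}
$$

$$
\sum_{t_Q\in J}p_Q\le1\quad\text{for every closed interval }J\text{ of length }9, \tag{11}
$$

$$
\sum_{Q\in\mathcal F}p_Q=1\quad\text{for every confirmed family }\mathcal F . \tag{12}
$$

These amount to finitely many linear constraints, and initially no family is confirmed. An organism $Q$ is *culled* if the constraints have no solution with $p_Q=1$. We test the organisms in order of increasing $t_Q$ and remove each failure at once.

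### 6.3 Families

After culling generation 0, we sort the survivors by $t_Q$ and cut the list at every gap longer than 1. The pieces are the families. A family is *confirmed* if its times span at most 9 and the constraints have no solution with all its weights zero.

### 6.4 Later generations

Each survivor is split by halving its cube in every coordinate. The children inherit its family and are culled as above. The process may be stopped after any generation.

## 7 Results

**Theorem 1.**

*(i) For any $\rho,z,\varepsilon,\lambda$, every catalogue that fits the data has all its sources in living organisms at every stage. It has exactly one source in each confirmed family.*

*(ii) There are constants $\varepsilon_0,\lambda_0,C_*$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $\lambda\le\lambda_0$. Suppose $\Lambda=\{x_1,\dots,x_K\}$ fits the data. After any generation $i$ with $r_i\ge C_*z/\rho$, the population consists of exactly $K$ families. All are confirmed, and the $k$th lies within $r_i$ of $x_k$.*

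*(iii) For fixed $\varepsilon$ and $\lambda$, the number of organisms created up to that generation is $O(T+Ki)$. Each needs one single-source waveform and one linear feasibility test with $O(T)$ variables and constraints. Confirmation needs $K$ further tests.*

*Proof.* (i) Give weight 1 to the organisms that contain a source of the catalogue, and weight 0 to the rest. Constraint (10) follows from (9). Constraint (11) holds because the occupied organisms are at least $10-2\ell_i>9$ apart in time.

This solution shows that a family containing no source cannot be confirmed. By (11) a confirmed family cannot contain two sources, so (12) holds as well. By induction, an occupied organism is never culled.

(ii) For feasible weights put

$$
w=\sum_Qp_Qu_{x_Q}-\sum_ku_{x_k}.
$$

Constraint (11) gives $\sum_Qp_QE_j(Q)\le C_3\ell_i$. Since $\Lambda$ fits, (10) implies

$$
\Big|\int w\,\psi_j\,dt\Big|\le\frac{2z}{\rho}+C_3\ell_i\le\Big(\frac2{C_*}+C_3\varepsilon\Big)r_i .
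$$

Take $c_0$ and $\lambda_0$ from Lemma 3 with $M=8C_1$. Choose $C_*$ and $\varepsilon_0\le1/2$ so that the last bracket is less than $c_0/2$. Lemma 3 then gives the following exclusion.

(∗) *There is no window on which $w=f+q$, with $f,d,q$ as in Lemma 3 and $d\ge r_i/2$.*

*Generation 0.* Suppose that $x_Q$ is at distance at least $1/8$ from every $x_k$, and that $p_Q=1$ is feasible. If no $x_k$ coalesces within 6 of $t_Q$, put $t_0=t_Q$ and $f=u_{x_Q}$. Otherwise choose such an $x_k$, let $t_0$ be the midpoint of the two coalescence times, and put $f=u_{x_Q}-u_{x_k}$.

In both cases $d\ge1/8$. By (11) and the separation of $\Lambda$, every other term of $w$ with non-zero weight coalesces at least 6 from $t_0$.

If $t_Q\le T$, take $t_1=t_0-5$. This is a window because $10\le t_0\le T+3$, and all the other terms are remote. By (8) their sum obeys $|q|\le C_1\le Md$, contradicting (∗).

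If $t_Q>T$, the organisms with times up to $T$ have already been tested. Their survivors have representatives within $1/8$ of $\Lambda$. Consider the intervals $(t_1-\frac54,t_1+\frac94)$ for $t_1=T-8$ and $t_1=T-12$. They are disjoint and together span less than 10, so one of them contains no coalescence time of $\Lambda$. Denote that choice by $t_1^*$.

Since $t_0\ge T-3$, the pair $(t_0,t_1^*)$ is a window. All the other terms of $w$ are again remote, and (∗) is contradicted.

Every survivor therefore lies within $1/8+\ell_0\le r_0$ of a source. Together with (i), this gives exactly $K$ families $\mathcal F_k$.

*Confirmation.* Let $t_0$ be the coalescence time of $x_k$. Take $t_1=t_0-5$ if $t_0\le T$, and $t_1=t_1^*$ otherwise. All other families and sources are remote for this window. If the weights in $\mathcal F_k$ all vanished, we would have $w=-u_{x_k}+q$ with $|q|\le C_1$, contradicting (∗). So $\mathcal F_k$ is confirmed.

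*Generation $i\ge1$.* By induction, the children in each family lie within $2r_i$ of their source. Suppose $Q\in\mathcal F_k$ has $d=|x_Q-x_k|\ge r_i/2$ and that $p_Q=1$ is feasible. By (12),

$$
w=(u_{x_Q}-u_{x_k})+\sum_{k'\ne k}\ \sum_{Q'\in\mathcal F_{k'}}p_{Q'}(u_{x_{Q'}}-u_{x_{k'}}).
$$

On the window used for confirmation, (8) bounds the double sum by $2C_1r_i\le Md$. This contradicts (∗). Each survivor thus lies within $r_i/2+\ell_i\le r_i$ of its source.

(iii) Generation 0 has $O(T)$ organisms. By (ii), each generation leaves at most $K(2/\varepsilon+2)^{15}$ survivors, and each survivor has at most $2^{15}$ children. Finally, $K=O(T)$. ∎

Now choose $z$ by (6), and stop at the last generation allowed in (ii). With probability at least $1-\alpha$, the condition

$$
\rho\ge C\sqrt{\ln(T/\alpha)}
$$

guarantees that the algorithm returns the true number of sources. Any representatives $\hat x_k$ of the families satisfy

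$$
\max_k|\hat x_k-x_k|\le C\,\frac{\sqrt{\ln(T/\alpha)}}{\rho}, \tag{13}
$$

and $O(T+K\ln\rho)$ waveforms have been evaluated. By (4), the surviving sky positions of each source lie in two antipodal caps, with radius of the same order as (13). By part (i), the antipodal solution is kept whenever it fits.

These orders cannot be improved.

**Theorem 2.** *Let $K\ge16$ and $T=11K+1$. For any estimator there is a catalogue of $K$ sources for which, with probability at least $1/2$, some coalescence time has an error of at least $\frac12\min(1,c\sqrt{\ln K}/\rho)$.*

*Proof.* Place sources at times $11,22,\dots,11K$, and let hypothesis $k$ delay the $k$th by $\delta\le1$. The derivative $\partial g_x/\partial t_c$ is $O(\tau^{-5/8})$, so its $L^2$ norm is bounded independently of $T$. The Kullback–Leibler divergence between two hypotheses is therefore

$$
\tfrac12\rho^2\|g_\Lambda-g_{\Lambda'}\|^2\le C\rho^2\delta^2 .
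$$

For $\delta=\min(1,c\sqrt{\ln K}/\rho)$ this is at most $\frac14\ln K$.

Fano's inequality [23] states that, among $K$ hypotheses with pairwise divergence at most $\kappa$, any test errs under some hypothesis with probability at least $1-(\kappa+\ln2)/\ln K$. Here that probability is at least $1/2$. An estimate with all errors below $\delta/2$ would identify the hypothesis, which proves the claim. ∎

We turn to the modes of the likelihood. For catalogues of equal size, ordered by time, let $d(\Lambda,\Lambda')=\min(1,\max_k|x_k-x_k'|)$. For different sizes let $d=1$.

**Corollary.** *Any two catalogues satisfy*

$$
\|g_\Lambda-g_{\Lambda'}\|\ge c\,d(\Lambda,\Lambda'). \tag{14}
$$

*Proof.* Apply Theorem 1 with $\rho=1$, $s=g_\Lambda$ and any $z>\sigma\|g_\Lambda-g_{\Lambda'}\|$. By (5) both catalogues fit. If $C_*z\le1/4$, they have the same size, and the last allowed generation gives $d\le2C_*z$. Otherwise $d\le1<4C_*z$. Now let $z$ decrease to its lower limit. ∎

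In the absence of noise, (4) and (14) show that moving any source through an angle $\gamma$ on the sky lowers $\ln\mathcal L$ by at least $c\rho^2\sin^2\gamma$. This holds however the other parameters and sources are readjusted. Secondary solutions such as those at $90^\circ$ in [2] therefore cannot stay competitive as $\rho$ grows. The next theorem includes noise and counts the modes that can.

**Theorem 3.** *Let $\Lambda_0$ lie a fixed distance inside the limits of the prior, including the separation limit. For $\Delta\ge0$, let $\mathcal S$ be the set of catalogues of any size with $\ln\mathcal L\ge\ln\mathcal L(\Lambda_0)-\Delta$. There is an absolute exponent $b$ such that, if*

$$
\rho\ge CT^b(\alpha^{-1/2}+\Delta^{1/2}),
$$

*then the following holds with probability at least $1-2\alpha$.*

*The output of the algorithm determines $2^K$ boxes that cover $\mathcal S$, one for each choice of direct or antipodal sky positions. On every box that meets $\mathcal S$, $\ln\mathcal L$ is strictly concave. Hence at most $2^K$ local maxima lie within $\Delta$ of the global maximum, and one local maximization per box finds them all.*

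*Moreover, fix $T$ and $\Lambda_0$ and let $\rho\to\infty$. Let $\zeta_0$ be the $9K$ true parameters, $\Gamma$ their Fisher matrix, and $\hat\zeta$ the maximum in the true box. Then $\Gamma^{1/2}(\hat\zeta-\zeta_0)$ tends in distribution to a standard normal vector.*

*Proof.* Near each $\hat x_k$, use as coordinates $t_c$, $m$, $\eta$, two local sky coordinates, and the real and imaginary parts of $a_\pm$. By (4), and because $a_\pm$ are projections of $H$, these coordinates and $(t_c,m,\eta,H)$ are uniformly Lipschitz functions of each other. A box is a cube of radius $r$ in these coordinates, together with a choice of sign of $v$ for each source.

Each parameter derivative of $g_x$ costs at most a factor $CT$. The derivatives up to order ten therefore have norm at most $B_T=CT^{11}$. Put

$$
\Xi=\sup_{x\in\bar X,\ |\beta|\le2}|\langle n|\partial^\beta g_x\rangle| .
$$

In fifteen dimensions the Sobolev space $H^{10}$ embeds in $C^2$. Applying this on unit slices in $t_c$ gives $\mathbb E\,\Xi^2\le CTB_T^2$. So with probability at least $1-2\alpha$, both (13) and $\Xi\le CB_T\sqrt{T/\alpha}$ hold.

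A catalogue has at most $CT$ sources. Writing $d=d(\Lambda,\Lambda_0)$ and using (14),

$$
\ln\mathcal L(\Lambda)-\ln\mathcal L(\Lambda_0)\le C\rho T\,\Xi\,d-c\rho^2d^2 .
$$

Every member of $\mathcal S$ therefore obeys

$$
d\le C(T\Xi+\sqrt\Delta)/\rho . \tag{15}
$$

Take $r=c'/(TB_T)^2$ with $c'$ small. For large enough $b$ and $C$, the bounds (13) and (15) are as small a fraction of $r$ as we wish. By (4), the boxes then cover $\mathcal S$.

Within a box, (14) gives $\|\partial_\xi g_\Lambda\|^2\ge c/T$ for every Euclidean unit vector $\xi$. If the box meets $\mathcal S$, then $\|g_\Lambda-g_{\Lambda_0}\|\le CTB_Tr$ throughout it. Second derivatives of $g_\Lambda$ do not mix sources, so

$$
\begin{aligned}
\partial_\xi^2\ln\mathcal L&=-\rho^2\|\partial_\xi g_\Lambda\|^2+\rho\,\langle n+\rho(g_{\Lambda_0}-g_\Lambda)\,|\,\partial_\xi^2g_\Lambda\rangle\\
&\le-\rho^2\Big(\frac cT-CTB_T^2r-\frac{C\Xi}{\rho}\Big)<0 .
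\end{aligned}
$$

This proves strict concavity.

The last statement is the usual high-SNR expansion [24], which is now justified globally. By (15), $\hat\zeta-\zeta_0=O_P(1/\rho)$, and the maximum is interior with probability tending to one. Expanding $\nabla\ln\mathcal L(\hat\zeta)=0$ gives

$$
\Gamma(\hat\zeta-\zeta_0)=\rho\langle n|\nabla g_{\Lambda_0}\rangle+O_P(1).
$$

The first term on the right is Gaussian with covariance $\Gamma$. The eigenvalues of $\Gamma$ are at least $c\rho^2/T$, so the second term is negligible after multiplication by $\Gamma^{-1/2}$. ∎

If the Doppler term is dropped, all $2^K$ boxes carry the same likelihood function, so the count is attained in that limit. Listing every combination takes $2^K$ local maximizations. The culling algorithm avoids this cost by storing the two sky solutions of each source separately.

## 8 Conclusion

Gair and Porter showed by simulation that a population of organisms can find two SMBHBs and their sky modes at once. For the same waveform model, we have proved that a population of cells does so for an arbitrary, unknown number of sources with separated mergers. The number of waveforms is linear in the number of sources, and the amplitude threshold and accuracy have the optimal order. We have also shown that the antipodal solutions are the only ones that can compete at high amplitude. There the observed $5\sigma$ agreement is replaced by a limit theorem at the Cramér–Rao level.

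The guarantee that nothing is lost holds at every amplitude, so a run that ends with small confirmed families certifies its own answer. The guarantee of convergence rests on constants obtained by compactness. We have not evaluated them and they may be very large, as is the exponent given by our proof of Theorem 3. In particular, we have not shown that the SNRs of 131 and 200 in [2] exceed our thresholds. The algorithm has not been implemented, and we make no claim that it runs faster than current pipelines.

Those pipelines also treat spins, the full detector response and resolved Galactic binaries, which our model omits. For richer waveforms, the proof of Theorem 1 would carry over once analogues of Lemmas 1 and 2 were established. Mergers that overlap in time would need a further argument.
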